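# Generating functional for mixed-representation Green's functions between inequivalent vacua: A field-theoretic approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blasone, Jizba and Smaldone introduced a quantum-mechanical generating functional for Green's functions taken between vacua related by a canonical transformation. In Quantum Field Theory such vacua typically define inequivalent representations, and the normalized functional is a ratio of two vanishing amplitudes. We prove that this ratio has an infinite-volume limit in every massive relativistic theory of local observables in 1+1 dimensions, provided the vacuum parameters are small enough. The construction is non-perturbative in the interaction, holds for currents of arbitrarily long duration, and admits non-linear transformations with unbounded generators. Mixed Green's functions are bounded by ordinary expectation values in the two vacua. For bounded generators, the expansion in the vacuum parameters converges. We apply the result to translations of the $\phi^4_2$ field. For transformations acting in separated cells, such as local dilatations, we obtain an explicit parameter range and a closed formula.

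## I. Introduction

In Quantum Field Theory (QFT), a canonical transformation acting on all of space usually takes the vacuum out of its Hilbert space. Amplitudes between the old and the new vacuum then vanish as the volume grows. A Green's function between them can be defined only after division by their overlap, and the limit of this ratio need not exist.

Functional integrals with several vacua were used in Ref. [1] to describe spontaneous symmetry breaking. The vanishing of the overlap under linear transformations was studied in Ref. [2]. Blasone, Jizba and Smaldone [3] then constructed a generalized generating functional (GGF) which records the choice of both vacua. They worked in Quantum Mechanics, where inequivalence cannot occur, and with linear transformations. They evaluated the GGF of an oscillator exactly for translations and to first order for dilatations, and proposed QFT as the next step.

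For quasifree vacua, normalized two-vacuum propagators are known to remain meaningful when the representations are inequivalent, in any dimension and on curved backgrounds. The recent account by Dereziński [4] develops this theory and includes interactions as formal power series. We know of no non-perturbative construction for interacting fields.

This leaves the following question: *Does the GGF exist between inequivalent vacua of an interacting field theory?* We show that in 1+1 dimensions locality and a mass gap suffice, as long as the transformation is not too large. No Lagrangian, small coupling or operator-ordering prescription is needed. An example shows that some restriction on the size of the transformation is necessary.

The proof draws on several earlier ideas. The exchange of space with imaginary time is Nelson's symmetry [5]. Its modular form rests on Borchers' theorem [6], and Thomas and Wichmann [7] used modular theory to rederive Fredenhagen's cluster estimate for two operators [8]. We extend that argument to any number of operators, with constants good enough for a polymer expansion [9].

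Related expansions are known for high-temperature spin systems [10], for product states [11], and for lattice states built from conformal field theory [12]. For lattice states assumed only to have decaying correlations, convergence of the analogous expansion is listed as open in Ref. [13]. Here the relativistic spectrum condition supplies the additional control.

Section II gives the setting and the main theorem. Sections III and IV treat translations and dilatations, and Section V discusses the scope of the results. Appendix A proves the cluster estimates, and Appendix B proves the main theorem.

## II. Canonical transformations and Green's functions in QFT

For each bounded open interval $I\subset\mathbb R$, let $\mathcal A(I)$ be the von Neumann algebra of observables in the double cone with base $I$. We make the standard assumptions for a massive theory.

- **(A1)** The algebras increase with $I$, and algebras of disjoint intervals commute.
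- **(A2)** The translations $U(t,x)=e^{i(tH-xP)}$ satisfy $H\ge|P|$. Conjugation by $U(t,x)$ maps $\mathcal A((b,c))$ into $\mathcal A((b+x-|t|,\,c+x+|t|))$.
- **(A3)** The unit vector $\Omega$ is cyclic for the union of the algebras, $H\Omega=0$, and $H\ge m>0$ on $\Omega^\perp$.

We write $\langle A\rangle=\langle\Omega,A\Omega\rangle$, $A(t)=e^{iHt}Ae^{-iHt}$, $\Pi=|\Omega\rangle\langle\Omega|$ and $\Pi^\perp=1-\Pi$.

Let $K_1,\dots,K_D$ be self-adjoint, possibly unbounded operators affiliated with a local algebra. Fix $a>0$, and let $K_{\mu,n}$ be the translate of $K_\mu$ by $na$, $n\in\mathbb Z$. We assume that translates with the same $\mu$ generate commuting unitary groups. Their supports may overlap, and generators with different $\mu$ need not commute. For a finite set of sites $\Lambda\subset\mathbb Z$, put

$$
G^\Lambda_\beta=\prod_{\mu=1}^{D}\ \prod_{n\in\Lambda}e^{i\beta K_{\mu,n}} . \tag{1}
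$$

As in Ref. [3], the two vacua have their own parameters and times:

$$
\Psi_+^\Lambda=G^\Lambda_\gamma(t_+)^\dagger\Omega,\qquad
\Psi_-^\Lambda=G^\Lambda_\beta(t_-)^{-1}\Omega .
$$

Their overlap and normalized matrix elements are

$$
Z_\Lambda=\langle\Psi_+^\Lambda,\Psi_-^\Lambda\rangle,\qquad
\omega_\Lambda(A)=Z_\Lambda^{-1}\langle\Psi_+^\Lambda,A\Psi_-^\Lambda\rangle . \tag{2}
$$

The object we want to construct is

$$
\mathcal Z^{+-}_{\gamma\beta}[J]=\lim_{\Lambda\nearrow\mathbb Z}\omega_\Lambda(\mathcal E[J]),\qquad
\mathcal E[J]=T e^{\,i\int J\phi}, \tag{3}
$$

where $\Lambda$ runs through intervals. For $J=\sum_j\delta(t-t_j)g_j(x)$ with $t_1<\dots<t_k$, the time-ordered exponential is $e^{i\phi(t_k,g_k)}\cdots e^{i\phi(t_1,g_1)}$.

We use only that $\mathcal E[J]$ lies in some $\mathcal A(I)$. Smooth currents are therefore covered whenever their time-ordered exponentials exist as local unitaries. So are sources for the momentum, and fields in the third representation $\alpha$ of Ref. [3].

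For real parameters and local $A$, the diagonal elements $\langle\Psi^\Lambda_\pm,A\Psi^\Lambda_\pm\rangle$ do not depend on $\Lambda$ once it is large, because distant factors of (1) cancel. They define states $\omega_\pm$. We set

$$
N(A)=\omega_+(AA^\dagger)^{1/2}+\omega_-(A^\dagger A)^{1/2}\le 2\|A\| . \tag{4}
$$

No such cancellation occurs in (2), so we must control vacuum expectations of arbitrarily long products. The first lemma rewrites them with spatial distance in the role of imaginary time.

**Lemma 1.** *For each interval $I$ there is a linear map $B\mapsto\widehat B$ from $\mathcal A(I)$ to bounded operators, with $\|\widehat B\|\le\|B\|$. The operator $\widehat B$ is unchanged when $B$ and $I$ are translated together. If $B_j\in\mathcal A(I_j)$ and $I_0,\dots,I_n$ are ordered from left to right with gaps $d_1,\dots,d_n\ge0$, then*

$$
\langle B_0B_1\cdots B_n\rangle
=\langle\widehat B_0\,e^{-d_1H}\widehat B_1\cdots e^{-d_nH}\widehat B_n\rangle . \tag{5}
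$$

The mass gap now gives cluster estimates for any number of factors.

**Lemma 2.** *In the same situation, let $\kappa=\langle B_0\Pi^\perp B_1\cdots\Pi^\perp B_n\rangle$ and $d_{\rm tot}=\sum_jd_j$. Then*

$$
|\kappa|\le e^{-md_{\rm tot}}\prod_j\|B_j\| , \tag{6}
$$

*and, for any index $h$,*

$$
|\kappa|\le 2^ne^{-md_{\rm tot}/2}\big(\|B_h\Omega\|\,\|B_h^\dagger\Omega\|\big)^{1/2}\prod_{j\ne h}\|B_j\| . \tag{7}
$$

*If all $d_j\ge d$, $\|B_j\|\le4$ and $|\langle B_j\rangle|\le4s$, where $s=e^{-md/2}$, then*

$$
|\langle B_0\cdots B_n\rangle|\le(16s)^{n+1}. \tag{8}
$$

These estimates lead to the main result.

**Theorem 1.** *Assume (A1)–(A3), and fix the generators, $a$ and $t_\pm$. There are $\beta_0>0$, a length $\ell$ and a numerical constant $C$ such that the following holds for real $|\beta|,|\gamma|<\beta_0$.*

*(a) For every finite interval $\Lambda$ the overlap is non-zero, and $Z_\Lambda=\exp[-f|\Lambda|+O(1)]$ for some $f\in\mathbb C$. If $\omega_+\ne\omega_-$, then $\operatorname{Re}f>0$, and the two states define disjoint, hence inequivalent, representations.*

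*(b) For every $I$ and $A\in\mathcal A(I)$, the limit $\omega(A)=\lim_\Lambda\omega_\Lambda(A)$ exists, and*

$$
|\omega(A)|\le Ce^{3|I|/\ell}N(A). \tag{9}
$$

*If $\Lambda$ contains all sites within a distance $L\ge3\ell$ of $I$, then*

$$
|\omega_\Lambda(A)-\omega(A)|\le Ce^{(3|I|-L)/\ell}N(A). \tag{10}
$$

*(c) If the $K_\mu$ are bounded, $\omega(A)$ extends holomorphically to complex $|\beta|,|\gamma|<\beta_0$.*

*For $D=1$ and $t_+=t_-$, parts (a) and (b) require only $|\gamma-\beta|<\beta_0$.*

In particular, the GGF (3) exists and $\mathcal Z^{+-}_{\gamma\beta}[0]=1$. The threshold $\beta_0$ does not depend on the strength, extent or duration of $J$.

To pass to Green's functions, fix $I$ and one sufficiently large $\Lambda_0$, and write $\Psi_\pm=\Psi^{\Lambda_0}_\pm$. On $\mathcal A(I)$ we have $N(A)=\|A^\dagger\Psi_+\|+\|A\Psi_-\|$. By (9), $\omega$ is a bounded linear functional of the pair $(A\Psi_-,\overline{A^\dagger\Psi_+})$, which lies in the direct sum of the Hilbert space and its conjugate. The Riesz theorem gives vectors $\chi_\pm$, depending on $I$, such that

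$$
\mathcal Z^{+-}_{\gamma\beta}[J]=\langle\chi_+,\mathcal E[J]\Psi_-\rangle+\langle\Psi_+,\mathcal E[J]\chi_-\rangle \tag{11}
$$

whenever $\mathcal E[J]\in\mathcal A(I)$. By (10), the finite-volume error has the same form, with vectors of norm $O(e^{-L/\ell})$.

The GGF is therefore differentiable in $J$ as often as the vectors $\mathcal E[J]\Psi_-$ and $\mathcal E[J]^\dagger\Psi_+$ are, and these derivatives commute with the infinite-volume limit.

Similarly, (9) and (10) extend to every closed operator $X$ affiliated with $\mathcal A(I)$ for which $X\Psi_-$ and $X^\dagger\Psi_+$ are defined. Indeed, its truncations $X1_{[0,k]}(|X|)$ converge to it in the seminorm $N$. For example, if the $K_\mu(t)$ are bounded and norm-smooth in $t$, then $\Psi_\pm\in C^\infty(H)$. All mixed Wightman functions then exist for fields that are associated with the local algebras and obey polynomial energy bounds.

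For bounded generators, the expansion in the vacuum parameters begins with

$$
\omega(A)=\langle A\rangle+i\sum_{\mu,n}\Big[\gamma\langle K_{\mu,n}(t_+)\Pi^\perp A\rangle-\beta\langle A\Pi^\perp K_{\mu,n}(t_-)\rangle\Big]+\cdots . \tag{12}
$$

The displayed term is the normalized, infinite-volume version of the first-order formula of Ref. [3]. Part (c) shows that the full series converges, in a polydisc independent of $A$.

## III. Translations

The weakly coupled $\phi^4_2$ theory satisfies (A1)–(A3), with $\mathcal A(I)$ generated by the Weyl operators of the time-zero fields $\phi$ and $\pi$ smeared in $I$ [14, 15]. Choose a real $h\in C_0^\infty(\mathbb R)$ with $\sum_nh(x-na)=1$, and take $D=1$ and $K=-\pi(h)$. Then

$$
G_\beta^{\Lambda\dagger}\,\phi(x)\,G^\Lambda_\beta=\phi(x)+\beta h_\Lambda(x),\qquad
h_\Lambda(x)=\sum_{n\in\Lambda}h(x-na). \tag{13}
$$

In the limit this is the homogeneous translation $\phi\to\phi+\beta$.

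For $t_\pm=0$ we have $\omega_-(e^{i\phi(g)})=e^{-i\beta\int g}\langle e^{i\phi(g)}\rangle$, and likewise for $\omega_+$ with $\gamma$. The two states thus differ whenever $\gamma\ne\beta$. For $0<|\gamma-\beta|<\beta_0$, Theorem 1 shows that their representations are disjoint and that the real-time GGF of the interacting field between them exists.

The free field provides a check. For operators $X_j$ linear in the field,

$$
\langle e^{iX_1}e^{iX_2}e^{iX_3}\rangle=e^{-\sum_{j<k}\langle X_jX_k\rangle}\prod_j\langle e^{iX_j}\rangle .
$$

Since $\langle\phi(t,x)\pi(t',h_\Lambda)\rangle\to\frac i2e^{-im(t-t')}$, we obtain

$$
\mathcal Z^{+-}_{\gamma\beta}[J]=\langle\mathcal E[J]\rangle\,e^{i\int J\varphi},\qquad
\varphi(t)=-\tfrac12\big[\gamma e^{im(t-t_+)}+\beta e^{-im(t-t_-)}\big]. \tag{14}
$$

For $\gamma=\beta$ and $m=1$, $\varphi$ agrees with the normalized one-point function of Ref. [3].

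For $t_\pm=0$, the same calculation gives

$$
\omega(e^{i\pi(g)})=\exp\Big[\tfrac m2(\gamma-\beta)\!\int\! g-\tfrac14\big(g,\sqrt{m^2-\partial_x^2}\,g\big)\Big].
$$

Let $g$ be supported in $I$ and equal to $\gamma-\beta$ apart from smooth edges of fixed shape. The right side is then $\exp[m(\gamma-\beta)^2|I|/4+O(1)]$, although $e^{i\pi(g)}$ is unitary. The exponential growth in (9) is therefore unavoidable.

Some restriction on the parameters is also unavoidable. Take $K=\operatorname{sgn}\phi(g)$ in a vacuum invariant under $\phi\to-\phi$, with $t_\pm=0$. At $\gamma-\beta=\pi/2$, the operator in the overlap is $\prod_{n\in\Lambda}(iK_n)$. Hence $Z_\Lambda=0$ for every odd $|\Lambda|$, and (3) is undefined.

## IV. Dilatations

A pointwise rescaling of $\phi$ changes its short-distance singularity, so we dilate one smeared mode in each cell instead. Let $q=\phi(g_1)$ and $p=\pi(g_2)$, where $g_1,g_2$ are supported in $(0,a-d)$ and $\int g_1g_2=1$. The generator is

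$$
K=-\tfrac12(qp+pq). \tag{15}
$$

Neighbouring cells are separated by a distance $d>0$. This allows an explicit treatment, for (15) and for any other generator confined to one cell.

**Theorem 2.** *Assume (A1)–(A3). Let $D=1$, $t_\pm=0$, and let $K$ be affiliated with $\mathcal A((0,a-d))$. Put $u=e^{i(\gamma-\beta)K}$, where the parameters are real, or complex if $K$ is bounded. Suppose that*

$$
|\langle u\rangle|\,\cosh(md/2)>\|u\| . \tag{16}
$$

*Then $\mathsf T=\widehat u\,e^{-dH}$ has a simple, strictly dominant eigenvalue $\lambda$, with spectral projection $\mathsf P$. The limit $\omega(A)$ exists for all local $A$, and for $A\in\mathcal A((0,ka))$ it is*

$$
\omega(A)=\lambda^{-k}\operatorname{Tr}(\mathsf P\widehat B),\qquad
B=G_\gamma^{\{0,\dots,k-1\}}A\,\big(G_\beta^{\{0,\dots,k-1\}}\big)^{-1}. \tag{17}
$$

*Here $\widehat B$ refers to the interval $(0,ka)$.*

*Proof.* We follow Nagaev's spectral method [16] and locate the eigenvalue with the Schwarz lemma. Rescale $u$ so that $\|u\|=1$, and put $\sigma=e^{-md/2}$ and $w=\langle u\rangle$.

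Write $e^{-dH}=\Pi+\sigma^2Q$, with $Q$ a contraction on $\Omega^\perp$. On $\mathbb C\Omega\oplus\Omega^\perp$,

$$
\widehat u(\Pi+Q)=\begin{pmatrix}w&\mathsf b\\ \mathsf c&\mathsf e\end{pmatrix},\qquad
\mathsf T=\begin{pmatrix}w&\sigma^2\mathsf b\\ \mathsf c&\sigma^2\mathsf e\end{pmatrix}.
$$

The first matrix is a contraction by Lemma 1. For $|y|<1$, define $\xi=(1-y\mathsf e)^{-1}\mathsf c$ and $\theta(y)=w+y\mathsf b\xi$. That matrix maps $(1,y\xi)$ to $(\theta(y),\xi)$, so $|\theta(y)|\le1$.

Condition (16) reads $|w|>2\sigma/(1+\sigma^2)$. The Schwarz–Pick lemma therefore gives

$$
|\theta(y)|\ge\frac{|w|-\sigma}{1-|w|\sigma}>\sigma\qquad\text{for }|y|\le\sigma .
$$

Thus $z\theta(\sigma^2z)$ has exactly one zero in $|z|\le1/\sigma$, and its modulus exceeds 1 on the boundary. By Rouché's theorem, $1-z\theta(\sigma^2z)$ also has exactly one zero there, counted with multiplicity. Call it $1/\lambda$, so that $|\lambda|>\sigma$.

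For $|z|<\sigma^{-2}$, the lower right block of $1-z\mathsf T$ is invertible, and its Schur complement is $1-z\theta(\sigma^2z)$. Hence $(1-z\mathsf T)^{-1}$ has a single simple pole in $|z|\le1/\sigma$, with a residue of rank one. Its vacuum expectation is $[1-z\theta(\sigma^2z)]^{-1}$, so $\langle\mathsf P\rangle\ne0$. Cauchy's formula gives $\mathsf T^n=\lambda^n\mathsf P+O(\sigma^n)$.

By (5),

$$
\omega_\Lambda(A)=\frac{\langle\mathsf T^{n_1}\widehat B\,\mathsf T^{n_2}\rangle}{\langle\mathsf T^{n_1+k+n_2}\rangle},
$$

where $n_1$ and $n_2$ count the sites of $\Lambda$ on either side. Letting both tend to infinity proves (17). A lattice translation brings any local operator into some $\mathcal A((0,ka))$. ∎

No argument using only the contraction property and the gap can weaken (16). To see this, take $w=\mathsf e=\cos\eta$ and $\mathsf b=\mathsf c=i\sin\eta$, which is the Ising chain in an imaginary field. Then $\mathsf T$ has trace $(1+\sigma^2)\cos\eta$ and determinant $\sigma^2$. Its two eigenvalues have equal modulus exactly when (16) fails.

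Suppose that $K$ has finite vacuum variance $(\delta K)^2$. The Mandelstam–Tamm inequality [17] states that $|\langle e^{i\eta K}\rangle|\ge\cos(\eta\,\delta K)$ for real $|\eta|\delta K\le\pi/2$. Whatever the interaction, the GGF therefore exists for

$$
|\gamma-\beta|\,\delta K<\arctan\sinh(md/2). \tag{18}
$$

For the dilatation (15) of a free field, (16) can be evaluated exactly. Put $\eta=\gamma-\beta$. The Weyl symbol of $u$ is $\exp[-2iqp\tanh(\eta/2)]/\cosh(\eta/2)$. Averaging it with the Gaussian Wigner function of the mode gives

$$
\langle u\rangle=\big[\cosh^2(\eta/2)+\nu^2\sinh^2(\eta/2)\big]^{-1/2},\qquad
\nu^2=4\langle q^2\rangle\langle p^2\rangle .
$$

For a pure mode, $\nu=1$, this is the amplitude $(\cosh\eta)^{-1/2}$ of Ref. [3]. Condition (16) becomes

$$
\sqrt{1+\nu^2}\,\Big|\sinh\frac{\gamma-\beta}{2}\Big|<\sinh\frac{md}{2}. \tag{19}
$$

For fixed $g_1$ and $g_2$, dilatations of any size are thus allowed once the cells are far enough apart.

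## V. Conclusions

The normalized generating functional of Ref. [3] exists in interacting massive QFT in 1+1 dimensions, between vacua that define disjoint representations. It is approached exponentially fast in the volume. On each bounded region it is a sum of two ordinary matrix elements, Eq. (11), although it can be unbounded on the algebra of the whole line.

The results have definite limits. The threshold in Theorem 1 is not explicit and depends on $t_\pm$. Convergence of the power series is proved only for bounded generators. The GGF needs no domain assumptions, but its derivatives need those stated after (11). We have not verified them at all orders for the sharp-time translation of $\phi^4_2$.

In higher dimensions, (A1)–(A3) hold for the algebras of slabs, so both theorems apply to transformations arranged along a line. Transformations filling all of space need a further idea. That extension, together with one to Fermi fields, would be required for applications to flavor mixing.

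## Appendix A

Here we prove the two lemmas. Let $\mathcal M$ be generated by the $\mathcal A(I)$ with $I\subset(0,\infty)$.

We first recall the Reeh–Schlieder argument. If $\psi\perp\mathcal M\Omega$ and $A$ is local, then $\langle\psi,U(t,x)A\Omega\rangle$ vanishes on an open set. By the spectrum condition it vanishes everywhere, so $\psi=0$. The same holds for the left half-line, and hence $\Omega$ is cyclic and separating for $\mathcal M$.

Let $\Delta$ be the modular operator. It is injective, $\Delta\Omega=\Omega$, and $\mathcal M\Omega$ is a core for $\Delta^{1/2}$. For $X\in\mathcal M$ and $Y\in\mathcal M'$,

$$
\|\Delta^{1/2}X\Omega\|=\|X^\dagger\Omega\|,\qquad
\|\Delta^{-1/2}Y\Omega\|=\|Y^\dagger\Omega\| .
$$

We use two published results.

- *Borchers' theorem* [6]. Suppose that $e^{iyR}$ fixes $\Omega$, that it conjugates $\mathcal M$ into itself for $y\ge0$, and that $\pm R\ge0$. Then $\Delta^{iz}R\Delta^{-iz}=e^{\mp2\pi z}R$ for real $z$.
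- *Heinz's inequality* [18]. Suppose that $\|V\|\le c$, that $V$ preserves the domain of $\Delta^{1/2}$, and that $\|\Delta^{1/2}V\psi\|\le c\|\Delta^{1/2}\psi\|$ there. Then $\|\Delta^{1/4}V\psi\|\le c\|\Delta^{1/4}\psi\|$.

*Proof of Lemma 1.* By (A2), Borchers' theorem applies to $R=H-P$ and to $R=-(H+P)$. For $x\ge0$, $\psi\in\mathcal M\Omega$ and real $z$, it gives

$$
\Delta^{iz}U(0,x)\psi=\exp\Big\{\tfrac{ix}{2}\big[e^{-2\pi z}(H-P)-e^{2\pi z}(H+P)\big]\Big\}\Delta^{iz}\psi .
$$

Both $\psi$ and $U(0,x)\psi$ lie in $\mathcal M\Omega$, and the exponential is a contraction for $-\frac12\le\operatorname{Im}z\le0$. Both sides are therefore continuous in this strip and holomorphic inside it, and they agree throughout. At $z=-i/4$ we obtain the known identity (compare Ref. [7])

$$
\Delta^{1/4}U(0,x)\psi=e^{-xH}\Delta^{1/4}\psi . \tag{20}
$$

Now translate $I$ to $(0,b)$, take $B\in\mathcal A(I)$, and set $V=BU(0,b)$. For $X\in\mathcal M$, the translate $X_b=U(0,b)XU(0,b)^\dagger$ commutes with $B$, and $VX\Omega=BX_b\Omega$. Therefore

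$$
\|\Delta^{1/2}VX\Omega\|=\|B^\dagger X_b^\dagger\Omega\|\le\|B\|\,\|X^\dagger\Omega\|=\|B\|\,\|\Delta^{1/2}X\Omega\| .
$$

This bound extends from the core to the whole domain of $\Delta^{1/2}$. By Heinz's inequality, the rule

$$
\widehat B\,\Delta^{1/4}X\Omega=\Delta^{1/4}BX_b\Omega \tag{21}
$$

defines an operator of norm at most $\|B\|$ on the dense set $\Delta^{1/4}\mathcal M\Omega$.

Place the origin at the left end of $I_0$. Applying (21) and (20) alternately gives

$$
\Delta^{1/4}B_0\cdots B_n\Omega=\widehat B_0e^{-d_1H}\cdots e^{-d_nH}\widehat B_n\Omega .
$$

The scalar product with $\Omega$ is (5). ∎

*Proof of Lemma 2.* Expand each $\Pi^\perp=1-\Pi$, apply (5) to every factor, and resum. With $Q_j=e^{-d_jH}-\Pi$, this gives

$$
\kappa=\langle\widehat B_0Q_1\widehat B_1\cdots Q_n\widehat B_n\rangle .
$$

Since $\|Q_j\|\le e^{-md_j}$, we have (6).

For (7), start from $R_{n+1}=L_{-1}=1$ and define

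$$
R_j=B_jR_{j+1}-\langle B_jR_{j+1}\rangle,\qquad
L_j=L_{j-1}B_j-\langle L_{j-1}B_j\rangle .
$$

Then $\kappa=\langle YR_{h+1}\rangle$ with $Y=L_{h-1}B_h$. Place the origin at the right end of $I_h$, so that $Y\in\mathcal M'$ and $R_{h+1}\in\mathcal M$. It follows that

$$
|\kappa|\le\|\Delta^{-1/4}Y^\dagger\Omega\|\,\|\Delta^{1/4}R_{h+1}\Omega\| .
$$

By (20) and (21), the second vector is $Q_{h+1}\widehat B_{h+1}\cdots Q_n\widehat B_n\Omega$. For the first, the Schwarz inequality and $[L_{h-1},B_h]=0$ give

$$
\|\Delta^{-1/4}Y^\dagger\Omega\|^2\le\|Y^\dagger\Omega\|\,\|Y\Omega\|\le\|L_{h-1}\|^2\,\|B_h^\dagger\Omega\|\,\|B_h\Omega\| .
$$

Also $\|L_{h-1}\|\le2^h\prod_{j<h}\|B_j\|$. This proves (7) with $d_{\rm tot}/2$ replaced by the sum of the gaps to the right of $I_h$.

The assumptions keep their form under $x\to-x$, and $\kappa$ is unchanged when the order of the commuting $B_j$ is reversed. The same bound therefore holds with the gaps to the left. One of the two sums is at least $d_{\rm tot}/2$, which proves (7).

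Finally, under the hypotheses of (8), $\|e^{-dH/2}-\Pi\|\le s$. Hence

$$
\|e^{-dH/2}\widehat B_je^{-dH/2}\|\le4s+4(2s+s^2)\le16s .
$$

Together with (5), this proves (8). ∎

## Appendix B

Here we prove Theorem 1. The parameters are real, except that in case (c) they may be complex. We divide the line into long blocks and expand so that each block contributes a small factor, either from the transformation or from the mass gap.

**1. Localization and choice of constants.** For a finite set of sites $T$, put

$$
F_T=G^T_\gamma(t_+)\,G^T_\beta(t_-)^{-1}.
$$

This is a product of $2D$ layers, each consisting of commuting factors which we call gates. By (A2), there is an $r$ such that each gate is localized within $r$ of its site. Conjugation by one layer widens a localization interval by at most $2r$ on each side, since the gates that do not meet the interval cancel.

Put $\rho=4Dr$. For disjoint $T$ and $T'$, moving the gates of $T'$ to the right or to the left gives

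$$
F_{T\cup T'}=F_T\,y=y'F_T . \tag{22}
$$

Here $y$ and $y'$ are products of the gates of $T'$, each conjugated by fewer than $2D$ layers of $F_T$ or their inverses. Each such factor is localized within $\rho$ of its site.

Choose $\ell\in a\mathbb N$ with $\ell\ge\max(4\rho,125/m)$, and put $s=e^{-m\ell/4}$. Then

$$
12s^{1/5}<1/40 . \tag{23}
$$

Block $k$ consists of the sites of $\Lambda$ with $k\ell\le na<(k+1)\ell$. The two end blocks may be incomplete. Below, $T$, $S$, $E$ and $X$ denote sets of blocks, and their cardinalities count blocks.

For $k\notin T$, the operator $y_{k,T}=F_T^{-1}F_{T\cup\{k\}}$ involves only gates in blocks $k-1$, $k$ and $k+1$. Up to translation there are finitely many such operators, including those for incomplete blocks. Each tends strongly to 1 as $\beta,\gamma\to0$. We choose $\beta_0$ so that all of them satisfy

$$
\|(y_{k,T}-1)\Omega\|^2\le4s,\qquad\|y_{k,T}-1\|\le2 . \tag{24}
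$$

For $D=1$ and $t_+=t_-$, these operators depend only on $\gamma-\beta$. This accounts for the last sentence of the theorem.

In case (c) the gates tend to 1 in norm, also for complex parameters. We then take $\beta_0$ so small that (24) holds and the product of $\max(\|g\|,\|g^{-1}\|)$ over the gates $g$ of one block is at most 2. In all cases $\|F_T^{\pm1}\|\le2^{|T|}$.

**2. Small factors from the transformation.** For disjoint $S$ and $E$, define

$$
W_S^E=\sum_{T\subset S}(-1)^{|S\setminus T|}F_{T\cup E},
\qquad\text{so that}\qquad
F_{S\cup E}=\sum_{S'\subset S}W^E_{S'} . \tag{25}
$$

Clearly $\|W_S^E\|\le2^{|E|}3^{|S|}$. We claim that

$$
\|W_S^E\Omega\|\le2^{|E|}(6s^{1/4})^{|S|}. \tag{26}
$$

Let $S_0$ be the even or the odd blocks of $S$, whichever are more numerous. The factors in (22) that belong to different blocks of $S_0$ are separated by at least $\ell/2$, so they commute. Hence

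$$
W^E_S=\sum_{T\subset S\setminus S_0}\pm F_{T\cup E}\prod_{k\in S_0}(y_{k,T\cup E}-1).
$$

By (24), we may apply (8) with $d=\ell/2$ to the operators $(y-1)^\dagger(y-1)$. It gives

$$
\Big\|\prod_{k\in S_0}(y_{k,T\cup E}-1)\Omega\Big\|\le(16s)^{|S_0|/2}\le(2s^{1/4})^{|S|}.
$$

Summing over $T$ proves (26).

**3. Polymer representation.** Given $A\in\mathcal A(I)$, let $E$ consist of the blocks whose intervals meet the $\ell$-neighbourhood of $I$. Then $|E|\le|I|/\ell+4$. The numerator in (2) is $\langle A'F_\Lambda\rangle$, where

$$
A'=G^E_\gamma(t_+)\,A\,G^E_\gamma(t_+)^{-1}
$$

is localized within $\rho$ of $I$. Put $N'=\|A'^\dagger\Omega\|+\|A'F_E\Omega\|$. For real parameters $N'=N(A)$. In case (c), $N'$ is bounded uniformly on the polydisc.

A *polymer* is a non-empty interval of blocks. Two polymers *touch* if they overlap or are adjacent. Define

$$
\zeta(X)=\sum_{\Gamma\subset X}(-1)^{|\Gamma|}\prod_Y\langle F_Y\rangle,\qquad
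\zeta_A(X)=\sum_{\Gamma\subset X\setminus E}(-1)^{|\Gamma|}\prod_Y\langle A'_YF_Y\rangle , \tag{27}
$$

the second for $X\supset E$ only. The products run over the connected components $Y$ of $X\setminus\Gamma$. We set $A'_Y=A'$ for the component containing $E$, and $A'_Y=1$ otherwise.

Let $\Xi_\Lambda$ be the sum of $\prod\zeta$ over all families of mutually non-touching polymers in $\Lambda$. Let $\Xi_\Lambda^X$ be the same sum restricted to polymers that do not touch $X$. Then

$$
Z_\Lambda=\Xi_\Lambda,\qquad
\langle A'F_\Lambda\rangle=\sum_{X\supset E}\zeta_A(X)\,\Xi_\Lambda^X . \tag{28}
$$

Indeed, such a family is specified by its set $\Gamma'$ of uncovered blocks. After we insert (27), each term depends, apart from its sign, only on the total set $\Gamma''=\Gamma'\cup\Gamma$ of removed blocks. Its coefficient is $\sum_{\Gamma\subset\Gamma''}(-1)^{|\Gamma|}$, which vanishes unless $\Gamma''$ is empty.

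**4. Bounds on the weights.** We show that

$$
|\zeta(X)|\le40^{-|X|},\qquad
|\zeta_A(X)|\le4^{|E|}N'\,40^{-|X\setminus E|}. \tag{29}
$$

Insert (25) in (27). This gives $\zeta_A(X)=\sum_{S\subset X\setminus E}\kappa_S$, where $V=X\setminus(S\cup E)$ is the set of vacant blocks and

$$
\kappa_S=\sum_{\Gamma\subset V}(-1)^{|\Gamma|}\prod_Y\big\langle A'_Y\,W^{E\cap Y}_{S\cap Y}\big\rangle .
$$

Estimating each factor with (26), we obtain a first bound,

$$
|\kappa_S|\le2^{|E|}N'\,2^{|V|}(6s^{1/4})^{|S|}. \tag{30}
$$

For a second bound, note that the vacant blocks divide $X$ into $|V|+1$ runs, some of which may be empty. Gates in different runs commute, so $W$ factorizes over the runs. Consequently

$$
\kappa_S=\langle B_0\Pi^\perp B_1\cdots\Pi^\perp B_{|V|}\rangle .
$$

Here $B_j=W^\emptyset_{S_j}$, where $S_j$ is the part of $S$ in run $j$, except that $B_h=A'W^E_{S_h}$ for the run containing $E$. The middle halves of the vacant blocks provide gaps of length $\ell/2$.

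We have $\|B_h^\dagger\Omega\|\le2^{|E|}3^{|S_h|}N'$. For $T\subset S_h$, write $F_{T\cup E}=y'F_E$ as in (22). The operator $y'$ commutes with $A'$ by the choice of $E$, and $\|y'\|\le2^{|T|}4^{|E|}$. Thus $\|B_h\Omega\|\le4^{|E|}3^{|S_h|}N'$. Now (7) gives

$$
|\kappa_S|\le4^{|E|}N'\,3^{|S|}(2s)^{|V|}. \tag{31}
$$

Put $p=|X\setminus E|=|S|+|V|$. If $|V|\ge p/5$, use (31). Otherwise $|S|>4p/5$, and we use (30). In both cases

$$
|\kappa_S|\le4^{|E|}N'(6s^{1/5})^p .
$$

Summing over the $2^p$ sets $S$ and using (23) proves the second bound in (29). The first follows in the same way, with $E=\emptyset$, no operator $A'$, and no factor $4^{|E|}N'$.

**5. The infinite-volume limit.** We use the Kotecký–Preiss theorem [9] in the following form. Suppose that, for every polymer $X$,

$$
\sum_{X'\text{ touching }X}|\zeta(X')|\,e^{2|X'|}\le|X| .
$$

Then the partition function of every finite set of polymers is non-zero. Its logarithm is a sum of terms $\Phi(\mathcal C)$ over the subsets $\mathcal C$ that are connected under touching. Each $\Phi(\mathcal C)$ depends only on the weights in $\mathcal C$, and

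$$
\sum_{\mathcal C\text{ touching }X}|\Phi(\mathcal C)|\,e^{\|\mathcal C\|}\le|X|,\qquad
\|\mathcal C\|=\sum_{X'\in\mathcal C}|X'| . \tag{32}
$$

At most $|X|+p+1\le(p+2)|X|$ polymers of length $p$ touch $X$. Since $e^2/40<1/5$ and $\sum_{p\ge1}(p+2)5^{-p}=13/16$, the hypothesis follows from (29). Therefore $Z_\Lambda\ne0$, and (28) becomes

$$
\omega_\Lambda(A)=\sum_{X\supset E}\zeta_A(X)\exp\Big[-\sum_{\mathcal C\text{ touching }X}\Phi(\mathcal C)\Big]. \tag{33}
$$

The exponential has modulus at most $e^{|X|}$, and at most $p+1$ polymers $X\supset E$ have $|X\setminus E|=p$. Hence $|\omega_\Lambda(A)|\le2(4e)^{|E|}N'$.

Suppose that $\Lambda$ and $\Lambda'$ both contain $M$ complete blocks on each side of $E$. Their weights agree in this common zone. If $p\le M$, a cluster that touches $X$ and leaves the zone has $\|\mathcal C\|\ge M-p$. By (32), the two exponentials in (33) then differ by at most $2|X|e^{|X|}e^{p-M}$. For $p>M$, we bound the terms for the two volumes separately and use $e^{p-M}\ge1$. Altogether,

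$$
|\omega_\Lambda(A)-\omega_{\Lambda'}(A)|\le2(4e)^{|E|}N'e^{-M}\sum_{p\ge0}(p+1)(|E|+p)\Big(\frac{e^2}{40}\Big)^p .
$$

We may take $M\ge L/\ell-3$. Since $4e<e^3$, this proves the existence of the limit, together with (9) and (10).

In case (c), the $\omega_\Lambda(A)$ are holomorphic and converge uniformly on the polydisc. Their limit is therefore holomorphic, and their derivatives converge, which also gives (12).

**6. The overlap.** In $\log Z_\Lambda=\sum\Phi(\mathcal C)$, assign each cluster to its leftmost block. In the infinite periodic system, the clusters assigned to one block have a finite sum, which we call $-f\ell/a$. Finite-volume corrections come only from clusters meeting an end block, and these contribute $O(1)$ by (32). Thus $\log Z_\Lambda=-f|\Lambda|+O(1)$, with $|\Lambda|$ the number of sites.

Finally, let the parameters be real and $\omega_+\ne\omega_-$. Choose a self-adjoint local $B$ whose expectations $b_\pm=\omega_\pm(B)$ differ, and let $\bar B_n$ be the average of $n$ consecutive lattice translates of $B$. By step 1 and (6), both states are periodic and cluster exponentially. Hence $\bar B_n$ has variance $O(1/n)$ in each. For all sufficiently large $\Lambda$,

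$$
(b_+-b_-)Z_\Lambda=\langle\Psi_+^\Lambda,(\bar B_n-b_-)\Psi_-^\Lambda\rangle-\langle(\bar B_n-b_+)\Psi_+^\Lambda,\Psi_-^\Lambda\rangle=O(n^{-1/2}).
$$

So $Z_\Lambda\to0$, which forces $\operatorname{Re}f>0$.

The $\bar B_n$ are uniformly bounded and commute asymptotically with every local operator. They therefore converge strongly to $b_+$ in the representation defined by $\omega_+$, and to $b_-$ in the one defined by $\omega_-$. Since $b_+\ne b_-$, every intertwiner between the two representations vanishes. This completes the proof. ∎

## References

[1] H. Matsumoto, N. J. Papastamatiou and H. Umezawa, Nucl. Phys. B **68**, 236 (1974).

[2] M. Blasone, P. Jizba and L. Smaldone, *Functional integrals and inequivalent representations in Quantum Field Theory*, arXiv:1703.04314.

[3] M. Blasone, P. Jizba and L. Smaldone, *Generalized generating functional for mixed-representation Green's functions: A quantum mechanical approach*, arXiv:1709.00461.

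[4] J. Dereziński, *In-out approach to quantum fields. Abstract formalism and applications to curved spacetimes*, arXiv:2612.42040, and references therein.

[5] F. Guerra, Phys. Rev. Lett. **28**, 1213 (1972).

[6] H.-J. Borchers, Commun. Math. Phys. **143**, 315 (1992).

[7] L. J. Thomas and E. H. Wichmann, Lett. Math. Phys. **28** (1993); see also D. R. Davidson, arXiv:hep-th/9406104.

[8] K. Fredenhagen, Commun. Math. Phys. **97**, 461 (1985).

[9] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).

[10] M. Lenci and L. Rey-Bellet, *Large deviations in quantum lattice systems: one-phase region*, arXiv:math-ph/0406065.

[11] D. S. Wild and Á. M. Alhambra, PRX Quantum **4**, 020340 (2023).

[12] N. Sopenko, *Chiral topologically ordered states on a lattice from vertex operator algebras*, arXiv:2301.08697.

[13] M. Cramer, F. G. S. L. Brandão, M. Guţă, Á. M. Alhambra and M. Scandi, *A Berry–Esseen bound for quantum lattice systems*, arXiv:2605.03829.

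[14] J. Glimm and A. Jaffe, Ann. Math. **91**, 362 (1970); Acta Math. **125**, 203 (1970).

[15] J. Glimm, A. Jaffe and T. Spencer, Ann. Math. **100**, 585 (1974).

[16] S. V. Nagaev, Theory Probab. Appl. **2**, 378 (1957).

[17] L. Mandelstam and I. Tamm, J. Phys. (USSR) **9**, 249 (1945).

[18] E. Heinz, Math. Ann. **123**, 415 (1951); T. Kato, Math. Ann. **125**, 208 (1952).
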